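\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wG}{\widehat{\Gamma}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
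\numberwithin{equation}{section}

\title[Subgroups of $\GL(7)$ of type $\G$]{Subgroups of $\GL(7)$ whose elements have the eigenvalues of an element of $\G$, in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, over any algebraically closed field, the completely reducible subgroups of $\GL_7$ in which every element has the characteristic polynomial of an element of $\G$. Up to conjugacy, such a group lies in $\G$ or in one of five explicit groups, of dimensions $3$, $4$, $1$, $0$ and $0$. Four of these five are needed in characteristic $5$, three in characteristic $3$, and none in characteristic $2$. Chenevier had treated the subgroups of $\SO_7$, assuming that three auxiliary representations are semisimple. We remove both restrictions, and show in particular that his list of orthogonal exceptions is complete in every odd characteristic.
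\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $\G\subset\GL_7(k)$ be the automorphism group of the octonions over $k$, acting on the pure octonions. The eigenvalues of an element of $\G$ have the form
$$1,\quad x^{\pm1},\quad y^{\pm1},\quad (xy)^{\pm1}.$$
We say that a subgroup $\Gamma\subset\GL_7(k)$ is \emph{of type $\G$} if all its elements have eigenvalues of this form. This condition only depends on the composition factors of the $k[\Gamma]$-module $E=k^7$, so we assume that $E$ is semisimple. We ask whether $\Gamma$ is then conjugate to a subgroup of $\G$.

Chenevier \cite[Thm.~D]{Ch} answered this question for $p\neq2$ under two further hypotheses. The first is that $\Gamma$ preserves a nondegenerate quadratic form. The second, his assumption (S), is that $\Sym^2E$, $\Lambda^3E$ and the spin representation are semisimple as well. He shows that (S) is automatic when $p=0$ or $p>13$. It is a real restriction in small characteristic: for $p=7$ it fails for every irreducible subgroup of $\SO_7(k)$, including $\G$, because the invariant line of $\Sym^2E$ is not a direct summand. We know of no later work weakening either hypothesis.

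We shall remove both. Five groups enter the answer. Assume $p\neq 2$. Denote by $P$ and $Q$ the tautological representations of $\SL_2(k)$ and $\OO_2(k)$, and by $\ad$ the representation on endomorphisms of trace zero. Let $\widetilde{\gS}_4$ and $\widetilde{\gA}_5$ be the binary octahedral and icosahedral subgroups of $\SL_2(k)$, $\sgn$ the sign character of $\widetilde{\gS}_4$, and ${\rm D}_8\subset\OO_2(k)$ the group of signed permutation matrices.

\smallskip
--- $\X_1$ is the image of $\SL_2(k)$ in the representation $\Sym^3P\oplus\ad P$. If $p=3$, we replace $\Sym^3P$ by its semisimplification, the sum of $P$ and of its Frobenius twist.

\smallskip
--- $\X_2$ is the image of $\SL_2(k)\times\OO_2(k)$ in $(P\otimes Q)\oplus\ad Q$.

\smallskip
--- $\X_3$ is the image of $\{(a,b)\in\widetilde{\gS}_4\times\OO_2(k) : \sgn(a)=\det b\}$ in $(P\otimes Q)\oplus\ad P$.

\smallskip
--- $\X_4$, defined for $p\neq3$, is the image of
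$$\{(a,b)\in\widetilde{\gS}_4\times{\rm D}_8 \,:\, \sgn(a)=1\Leftrightarrow b\text{ is diagonal}\}$$
in $(P\otimes Q)\oplus\sgn\oplus(H_0\otimes\det Q)$, where $H_0$ is the irreducible representation of dimension $2$ of the quotient $\gS_3$ of $\widetilde{\gS}_4$. It has order $96$.

\smallskip
--- $\X_5$, defined for $p\neq3,5$, is the image of $\widetilde{\gA}_5$ in $P\oplus P'\oplus\ad P$, where $P'$ is the other irreducible representation of dimension $2$. It has order $120$.

\begin{thmintro}\label{thmA}
Assume $p\neq2$, and let $\Gamma$ be a subgroup of $\GL_7(k)$ acting semisimply on $k^7$. Then $\Gamma$ is of type $\G$ if and only if it is conjugate to a subgroup of one of
$$\G,\quad \X_1,\quad \X_2,\quad \X_3,\quad \X_4\ (p\neq3),\quad \X_5\ (p\neq3,5).$$
None of these groups is conjugate to a subgroup of another one.
\end{thmintro}

This goes beyond \cite{Ch} already for $k=\mathbb{C}$, where it applies to all subgroups of ${\rm U}(7)$. The example $\X_1$ reflects the familiar fact that the weights of $\Sym^3P\oplus\Sym^2P$ are half those of $\Sym^6P$.

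To state the orthogonal case, we recall two embeddings from \cite{Ch}. The group $\OO_2^{\pm}(k)$ of monomial $2\times2$ matrices of determinant $\pm1$ acts on the sum of its tautological representation, of the dual of the latter, and of its three characters of order $2$. For $p\neq3$, the group $\GL_2(\F_3)$ acts on the sum of its nontrivial irreducible representations of dimension at most $2$. We view both as subgroups of $\SO_7(k)$. They turn out to lie in conjugates of $\X_2$ and $\X_4$ respectively.

\begin{thmintro}\label{thmB}
Assume $p\neq2$, and let $\Gamma\subset\SO_7(k)$ be a subgroup of type $\G$ acting semisimply on $k^7$. Up to conjugacy, exactly one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma\subset\G$;
\item[(b)] $p\neq3$ and $\Gamma$ is $\GL_2(\F_3)$ or $\SL_2(\F_3)$;
\item[(c)] $\Gamma\simeq\Z/4\Z\times\Z/2\Z$, acting by its seven nontrivial characters;
\item[(d)] $\Gamma$ is a nonabelian subgroup of $\OO_2^{\pm}(k)$, not isomorphic to ${\rm D}_8$, on which the similitude factor {\rm(}the product of the two nonzero entries{\rm)} is nontrivial.
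\end{itemize}
\end{thmintro}

This is Chenevier's theorem without assumption (S). In characteristic $2$, the semisimplification of $k^7$ as a $\G$-module is the sum of the trivial representation and of an irreducible representation $V_6$, and there are no exceptions at all.

\begin{thmintro}\label{thmC}
Assume $p=2$. Any subgroup of $\GL_7(k)$ of type $\G$ acting semisimply on $k^7$ is conjugate to a subgroup of the image of $\G$ in $1\oplus V_6$.
\end{thmintro}

The closest earlier statement is \cite[Cor.~3.6]{Ch}, which assumes that $\Gamma$ is orthogonal and that its spin representation is semisimple.

Here is the plan of the proof of Theorems \ref{thmA} and \ref{thmB}. The method of \cite{Ch} is to count invariants in the relation $\Lambda^3E\simeq E\oplus\Sym^2E$. Without (S), this relation only holds for composition factors, so we work with normal subgroups instead. A specialization argument reduces us to finite groups. We then show that a normal subgroup fixing a plane acts on $E$ like a subgroup of a long root $\SL_2$ of $\G$ (Lemma \ref{kernel}). Call a summand of $E$ \emph{special} if it is orthogonal, of dimension $3$ and of determinant $1$. When $E$ has a special summand, we apply that lemma to its kernel, and the groups $\X_i$ appear (\S\ref{secspecial}). When it has none, $E$ is close to being irreducible, and we argue on a minimal normal subgroup of $\Gamma$ (\S\ref{secnospecial}).

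Two substantial results are taken as inputs. One is Chenevier's theorem for finite orthogonal groups of order prime to $p$ and for subgroups of $\OO_2^\pm(k)$. The other is the list of the finite simple groups with an irreducible representation of dimension $6$ or $7$ (Proposition \ref{tables}). It rests on the classification of finite simple groups, and is used only at the end of \S\ref{secnospecial}.

\medskip
{\sc Applications to other fields and to Galois representations}
\smallskip

Theorem \ref{thmB} descends to fields that are not algebraically closed.

\begin{corintro}\label{corD}
Let $C$ be an octonion algebra over a field $k_0$ of characteristic $\neq2$, with algebraic closure $k$, and let $E_0$ be its space of pure octonions. Let $\Gamma\subset\SO(E_0)$ act semisimply on $E_0\otimes k$, and assume that each element of $\Gamma$ is $\SO(E_0)$-conjugate into ${\rm Aut}(C)$. Then $\Gamma$ is $\SO(E_0)$-conjugate into ${\rm Aut}(C)$, unless it falls over $k$ into one of the cases {\rm(b)}, {\rm(c)}, {\rm(d)} of Theorem \ref{thmB}.
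\end{corintro}

The $\G$-valued Galois representations constructed in \cite{Ch} have recently been studied modulo $\ell$ by Dai \cite{Dai}. Our results apply to representations modulo $\ell$ which are known neither to lift nor to be orthogonal. Indeed, each $\X_i$ has a special summand, so Theorem \ref{thmA} and the Chebotarev theorem give at once the following.

\begin{corintro}
Let $\ell$ be an odd prime and $r$ a continuous semisimple representation of dimension $7$, over $\overline{\F}_\ell$, of the absolute Galois group of a number field. Assume that almost all Frobenius elements have the eigenvalues of an element of $\G$. If $r$ has no special summand, for instance if $r$ is irreducible, then a conjugate of $r$ takes its values in $\G(\overline{\F}_\ell)$.
\end{corintro}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries on selfdual representations}

\subsection{Conventions}\label{conv}
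We assume $p\neq2$ until \S\ref{secchar2}. References to \cite{Ch} follow the numbering of the arXiv version. We often write direct sums and tensor products as sums and products. A \emph{character} is a representation of dimension $1$; it is \emph{quadratic} if its square is trivial. A \emph{plane} is a representation of dimension $2$. A \emph{double cover} is a central extension by $\{\pm1\}$, possibly split. By the Brauer--Nesbitt theorem, identities in the Grothendieck ring ${\rm R}(\Gamma)$ may be checked on eigenvalues.

A semisimple representation remains so on a normal subgroup. The tensor product of two semisimple planes is semisimple \cite{Se}. In particular, if $P$ is an irreducible plane, then $\ad P$ has no trivial composition factor.

Let $X$ be semisimple and selfdual. We have $X=X_{\rm o}+X_{\rm s}$, where $X_{\rm o}$ is orthogonal and $X_{\rm s}$ is the sum of one copy of each irreducible symplectic representation having odd multiplicity in $X$. The representation $X$ is orthogonal if and only if $X_{\rm s}=0$, and its invariant form is then unique up to automorphisms of $X$ \cite[Cor.~1.11]{Ch}. Hence any decomposition of $X$ into orthogonal representations may be taken to be an orthogonal sum. It also follows that a selfdual semisimple plane is either orthogonal, or irreducible of determinant $1$, and that a selfdual semisimple representation of dimension $4$ and determinant $1$ is orthogonal or symplectic.

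\subsection{Dimension $4$}\label{dim4}
We use the classical isogenies in the following form. If $M$ is orthogonal of dimension $4$ and determinant $1$, then on a double cover we have $M=PQ$ for two planes of determinant $1$, and $\Lambda^2M=A+B$ with $A=\ad P$ and $B=\ad Q$. The isometries of determinant $-1$ exchange $A$ and $B$.

If $M$ is symplectic of dimension $4$, then $\Lambda^2M=1+T$, with $T$ orthogonal of dimension $5$ and determinant $1$. The stabilizer in $\Sp(M)$ of a nonisotropic vector of $T$ is $\SL_2\times\SL_2$, with $M=P_1+P_2$ and $T=1+P_1P_2$. The stabilizer of a nondegenerate plane $H\subset T$ is the image of $\SL_2\times\OO_2$, with $M=PQ$, $\det H=\det Q$ and $\det H+H\simeq\ad Q$.

\subsection{Finite subgroups of $\SL_2$}\label{dickson}
Let $G\subset\SL_2(k)$ be finite and act semisimply. Dickson's theorem \cite[Ch.~3, \S6]{Su} says that either $G$ is cyclic of order prime to $p$, or $G$ contains $-1$ and its image in $\PGL_2(k)=\SO_3(k)$ is dihedral of order prime to $p$ (the four-group ${\rm V}_4$ included) or conjugate to one of
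\begin{equation}\label{prim}
\gA_4,\quad\gS_4,\quad\gA_5,\quad\PSL_2(q),\quad\PGL_2(q)\qquad(q\geq5\text{ a power of }p).
\end{equation}
The adjoint representation is irreducible exactly in the cases \eqref{prim}, and in particular when $p$ divides $|G|$. We record two consequences of this list.
\begin{itemize}
\item[(D1)] The image in ${\rm Out}(G)$ of the normalizer of $G$ in $\SL_2(k)$ embeds in $\gS_3$. This normalizer acts on the center of $G$ by $x\mapsto x^{\pm1}$.
\item[(D2)] If $G$ is irreducible, it has elements of order $4$, and no subgroup of index $2$ contains all of them. Hence an orthogonal representation of $G$ in which $-1$ acts by $-{\rm id}$ has even dimension and determinant $1$.
\end{itemize}
For the last assertion, note that an element of order $4$ has the eigenvalues $i$ and $-i$ with equal multiplicities in such a representation.

\subsection{Subgroups of $\G$}\label{g2facts}
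Let $\Gamma\subset\GL(E)$ with $\dim E=7$. Each of the following conditions implies that $\Gamma$ is conjugate into $\G$.
\begin{itemize}
\item[(G1)] On a double cover, $E\simeq PQ+\ad Q$ for two planes $P,Q$ of determinant $1$. This describes the centralizer of an involution of $\G$.
\item[(G2)] $\Gamma\subset\SO(E)$ permutes two transverse totally isotropic subspaces $I,I'$ of dimension $3$, and the stabilizer of $I$ in $\Gamma$ acts on $I$ with determinant $1$ \cite[Lemma 4.37]{Ch}.
\item[(G3)] $\Gamma\subset\SO(E)$, and its inverse image $\widetilde\Gamma$ in $\Spin(E)$ stabilizes a nonisotropic line of the spin representation $W$ \cite[Prop.~2.7]{Ch}.
\end{itemize}
Conversely, $\G$ lifts to $\Spin(E)$, and the restriction of $W$ to this lift is $1+E$.

\begin{lemma}\label{const}
Let $N$ be a normal subgroup of $\Gamma$, and $X$ a representation of $\Gamma$ whose restriction to $N$ is irreducible and nontrivial. Then $\tr X$ is not constant on any coset $gN$.
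\end{lemma}

\begin{proof}
The map $k[N]\to{\rm End}(X)\times k$ given by $X$ and by the augmentation is onto. So some $a\in k[N]$ of augmentation $0$ satisfies $\tr X(ga)\neq0$.
\end{proof}

\begin{lemma}\label{tensor}
Let $M$ be a selfdual semisimple representation of $\Gamma$, and $N$ a normal subgroup with $M_{|N}\simeq2R$, where $R$ is an irreducible plane of determinant $1$. Then $R$ extends, on a double cover of $\Gamma$, to a plane $P$ of determinant $1$. For any such extension we have $M\simeq PQ$, where $Q$ is a selfdual semisimple plane trivial on $N$. If $\det Q\neq1$, then $Q$ is orthogonal and $M$ is not.
\end{lemma}

\begin{proof}
The double cover is the group of pairs $(g,a)\in\Gamma\times\SL(R)$ such that $aR(n)a^{-1}=R(gng^{-1})$ for all $n\in N$. It contains $N$ via $n\mapsto(n,R(n))$, and $P(g,a)=a$. Set $Q={\rm Hom}_N(P,M)$. Then $M\simeq PQ$, and the subrepresentations of $M$ correspond to those of $Q$. Since $P$ and $M$ are selfdual, so is $Q$. If $\det Q\neq1$, then $Q$ is a multiplicity free sum of orthogonal irreducible representations, so $M$ is a multiplicity free sum of symplectic ones.
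\end{proof}

\section{The groups $\X_1,\dots,\X_5$}\label{secex}

We say that $g\in\GL_7(k)$ has \emph{spectrum} $(x,y,z)$ if its eigenvalues are $1,x^{\pm1},y^{\pm1},z^{\pm1}$. These are the eigenvalues of an element of $\G$ exactly when
\begin{equation}\label{rel}
z\in\{(xy)^{\pm1},(x/y)^{\pm1}\},
\end{equation}
a condition which is symmetric in $x,y,z$.

\begin{prop}\label{examples}
The groups $\X_i$ are of type $\G$. None of the groups in Theorem \ref{thmA} is conjugate into another one. Moreover, $\OO_2^\pm(k)$ is conjugate into $\X_2$ and, for $p\neq3$, $\GL_2(\F_3)$ is conjugate into $\X_4$.
\end{prop}

\begin{proof}
Let $a\in\SL_2(k)$ have eigenvalues $x^{\pm1}$, and let $b\in\OO_2(k)$ have eigenvalues $y^{\pm1}$ if $\det b=1$. In $\X_1$ the spectrum is $(x,x^3,x^2)$. In $\X_5$ it is $(x,x^3,x^2)$ if $5$ divides the order of $a$, and $(x,x,x^2)$ otherwise. In $\X_2$ it is $(xy,x/y,y^2)$ or $(x,-x,-1)$, according to $\det b$. In $\X_3$ it is $(xy,x/y,x^2)$ or $(x,-x,x^2)$; in the second case $a$ is odd, so $x^2=-1$ or $x^2=-x^{-2}$. In $\X_4$, if $a$ is odd, then $b$ has trace $0$ and the spectrum has the form $(u,-u,-1)$. If $a$ is even and $d=\det b$, the spectrum is $(\pm x,\pm dx,dw)$, where $w=1$ if $a$ lies in the quaternion group ${\rm Q}_8$, and $w=x^2$ otherwise. In all cases \eqref{rel} holds.

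For each $\X_i$ we have $E=M+F$, where $M=E_{\rm s}$ has dimension $4$ and $F$ is special. So $\X_i$ is neither orthogonal nor irreducible, and there is no inclusion between $\G$ and a conjugate of $\X_i$. An inclusion of $\X_i$ in a conjugate of $\X_j$ must respect $M$ and $F$. The pairs $(\ker F,{\rm Im}\,F)$ are, in order,
$$(\{\pm1\},\SO_3),\quad(\SL_2,\OO_2),\quad(\SO_2,\gS_4),\quad({\rm Q}_8,\gS_3\times\Z/2\Z),\quad(\{\pm1\},\gA_5).$$
This leaves only $(i,j)=(5,1)$ or $(4,2)$. The first is impossible, since $\Sym^3P$ is irreducible on $\widetilde\gA_5$. For the second, note that $F$ is a summand of ${\rm End}(M)$ for $\X_2$. This fails for $\X_4$: the invariants of $\ker F$ in ${\rm End}(M)$ form the representation ${\rm End}(Q)$ of ${\rm D}_8$, a sum of characters, whereas $F$ contains an irreducible plane.

Consider in $\SL_2(k)\times{\rm D}_8$ the pairs of matrices that are both diagonal or both antidiagonal. For this group we have $PQ=J+J^\ast$, where $J$ is spanned by $e_1\otimes e_1$ and $e_2\otimes e_2$. Its image in $\GL(J)$ is $\OO_2^\pm(k)$, and $\ad Q$ is the sum of the three characters of order $2$ of that image. This gives the first inclusion. For the second, take the subgroup of $\X_4$ defined by $\det b=1$. There $Q=\lambda+\lambda^{-1}$ with $\lambda^2=\sgn$. The plane $J=P\lambda$ has image $\GL_2(\F_3)$, and $E=J+J^\ast+\sgn+H_0$.
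\end{proof}

\section{Finite groups of type $\G$}\label{secfinite}

In this section and the next two, $k=\overline{\F}_p$ with $p$ odd, and $\Gamma\subset\GL(E)$ is a \emph{finite} group of type $\G$ acting semisimply. Thus $E$ is selfdual of determinant $1$. For groups of order prime to $p$ we freely use ordinary character theory, with scalar product $\langle\,,\rangle$. Our goal is the following statement.

\begin{thm}\label{main}
At least one of the following assertions holds:
\begin{itemize}
\item[($\alpha$)] $\Gamma$ is conjugate into $\G$;
\item[($\beta$)] $E$ is not orthogonal, and $\Gamma$ is conjugate into one of the $\X_i$;
\item[($\gamma$)] $E$ is orthogonal, and the order of $\Gamma$ is prime to $p$.
\end{itemize}
\end{thm}

\begin{lemma}\label{ident}
\begin{itemize}
\item[(i)] Any involution of $\Gamma$ has spectrum $(1,-1,-1)$. On an elementary abelian $2$-subgroup $N$, the representation $1+E$ is a multiple of the regular representation; in particular $|N|\leq8$.
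\item[(ii)] If $E=1+P_1+P_2+P_3$ for planes $P_i$ of determinant $1$, then
$$\ad P_1+\ad P_2+\ad P_3=1+P_1P_2P_3\quad\text{in }{\rm R}(\Gamma).$$
In particular, the $P_i$ are not all irreducible.
\item[(iii)] If $E=1+I+I^\ast$, then $\det I$ is a composition factor of $1+I+\Sym^2I$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim of (i) follows from \eqref{rel}; it shows that the Brauer character of $1+E$ vanishes on $N-\{1\}$. In (ii), label the eigenvalues so that $xyz=1$. Both sides then have the eigenvalues $1,1,1,x^{\pm2},y^{\pm2},z^{\pm2}$.

For (iii), set $X=1+I+\Sym^2I$ and $c=\det I$. As in \cite[proof of Prop.~4.20]{Ch}, we have $X+X^\ast=c^{-1}X+cX^\ast$ in ${\rm R}(\Gamma)$. Indeed, if $x,y,z$ are the eigenvalues of an element on $I$, both sides contain $x,y,z,xy,yz,zx$ and their inverses, and the remaining eigenvalues agree by (ii). So the trivial representation occurs in $c^{-1}X$.
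\end{proof}

\begin{lemma}\label{kernel}
Let $K$ be a normal subgroup of $\Gamma$ with $\dim E^K\geq2$. Then $E_{|K}\simeq3+2R$ for some faithful plane $R$ of determinant $1$. In particular, $\dim E^K=3$ if $K\neq1$.
\end{lemma}

\begin{proof}
By \eqref{rel}, each element of $K$ has a spectrum of the form $(1,y,y)$. So the fixed space of a nontrivial element of order prime to $p$ has dimension $3$. Let $N\subset K$ be nilpotent of order prime to $p$. We first show that the conclusion holds for $N$.

Suppose $N$ contains $B\simeq(\Z/\ell\Z)^2$ with $\ell$ prime, and set $d=\dim E^B\in\{2,3\}$. The space $E/E^B$ is the direct sum of the $E^C/E^B$, where $C$ runs over the $\ell+1$ subgroups of order $\ell$. Hence $7-d=(\ell+1)(3-d)$, which is impossible. So $N$ is cyclic, in which case the claim is clear, or the product of a generalized quaternion group and a cyclic group of odd order. In the latter case, all elements of prime order lie in the cyclic center $Z$ of $N$. Thus $N$ acts trivially on $E^Z$, and $E_{|N}=3+J_1\theta_1+J_2\theta_2$, where the $J_j$ are faithful planes of the first factor and the $\theta_j$ are characters of the second. The product of an element of order $4$ and of an element $c$ of odd order has the eigenvalues $\pm i\theta_j(c)$. These must be inverse to each other, so $\theta_j=1$. The eigenvalues of an element of maximal order then show that $J_1\simeq J_2$.

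Let $\chi$ be the Brauer character of $E_{|K}$, and $g_{p'}$ the prime-to-$p$ part of $g$. We have shown that $g\mapsto(\chi(g_{p'})-3)/2$ is a virtual character on each nilpotent subgroup of $K$. By Brauer's characterization of characters, it is a virtual character of $K$. Hence $E=3+2R$ for some $R\in{\rm R}(K)$. All multiplicities in $R$ are nonnegative, including that of $1$, because $\dim E^K\geq2$. So $R$ is a semisimple plane, with eigenvalues $y^{\pm1}$. It is faithful since $E$ is.
\end{proof}

\begin{lemma}\label{improper}
Assume $E=E_3+M$, with $M$ orthogonal of dimension $4$ and $\det M\neq1$. Then $K=\ker E_3$ acts on $M$ by $\pm{\rm id}$.
\end{lemma}

\begin{proof}
We have $M_{|K}=2R$, so $A+B=3+\ad R$ on $K$, in the notation of \S\ref{dim4}. The dimensions of $A^K$ and $B^K$ lie in $\{0,1,3\}$. They are equal, because $\Gamma$ normalizes $K$ and exchanges $A$ and $B$. Their sum is at least $3$, so both equal $3$ and $\ad R$ is trivial.
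\end{proof}

\section{The case of a special summand}\label{secspecial}

\subsection{Large kernels}
Assume $E=F+M$, with $F$ selfdual of dimension $3$ and determinant $1$, and set $K=\ker F$. We do not yet assume that $F$ is orthogonal. By Lemma \ref{kernel} we have $M_{|K}=2R$, and $R$ identifies $K$ with a subgroup of $\SL_2(k)$.

\begin{lemma}\label{alt}
Suppose that $M=PQ$ on a double cover, with $\det P=1$ and $Q$ selfdual. Let $g$ have eigenvalues $x^{\pm1}$ on $P$ and $1,z^{\pm1}$ on $F$. Then either $g$ has the same eigenvalues on $F$ and on $\ad Q$, or $z=\det Q(g)\,x^{\pm2}$.
\end{lemma}

\begin{proof}
If $Q(g)$ has eigenvalues $y^{\pm1}$, the spectrum is $(xy,x/y,z)$. Otherwise $Q(g)$ has eigenvalues $1,-1$, and the spectrum is $(x,-x,z)$. Apply \eqref{rel}.
\end{proof}

\begin{prop}\label{large}
If $p$ divides $|K|$, then $F$ is special, and $(\alpha)$ or $(\beta)$ holds.
\end{prop}

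\begin{proof}
By \S\ref{dickson}, $\ad R$ is irreducible. Apply Lemma \ref{tensor} to $K$. The first alternative of Lemma \ref{alt} only depends on the coset $gK$. The second cannot hold on a whole coset, by Lemma \ref{const} applied to $\ad P$. So the first always holds, and $F\simeq\ad Q$. If $\det Q=1$, we conclude by (G1). Otherwise $\Gamma$ is conjugate into $\X_2$ and $E$ is not orthogonal.
\end{proof}

\subsection{The case of a reducible special summand}
From now on $F$ is special.

\begin{lemma}\label{Dminus}
Assume that $|\Gamma|$ is prime to $p$ and that $M$ is symplectic. With $T$ as in \S\ref{dim4}, write $T-F=D^+-D^-$, where $D^+$ and $D^-$ have no common constituent. Then $D^-$ is zero, or irreducible and orthogonal, or of the form $\psi+\psi^{-1}$ for a character $\psi$ with $\psi^2\neq1$.
\end{lemma}

\begin{proof}
If $g$ has eigenvalues $x^{\pm1},y^{\pm1}$ on $M$, those on $T$ are $1,(xy)^{\pm1},(x/y)^{\pm1}$. By \eqref{rel}, removing the eigenvalues of $F(g)$ leaves a pair $w^{\pm1}$. So the virtual character $D=T-F$ satisfies $D(g^2)=D(g)^2-2$. Write $D=\sum n_jX_j$ with distinct irreducible $X_j$, of Frobenius--Schur indicators $\nu_j$. Averaging over $\Gamma$ gives
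$$\sum_jn_j(n_j-\nu_j)=2,$$
a sum of nonnegative terms. If $n_j<0$, then $X_j$ occurs in $F$. So it is either orthogonal, and contributes $|n_j|(|n_j|+1)$, or a nonquadratic character, and contributes $2n_j^2$ together with its inverse.
\end{proof}

\begin{prop}\label{reducible}
Theorem \ref{main} holds if $F$ is reducible.
\end{prop}

\begin{proof}
The group $F(\Gamma)$ embeds in $\OO_2(k)$, so its order is prime to $p$. By Proposition \ref{large} we may assume that the same holds for $\Gamma$. If $M$ is orthogonal we are in case $(\gamma)$, so we assume that it is not. Then $M$ is symplectic, and we must conjugate $\Gamma$ into some $\X_i$.

If $\dim D^-\leq1$, we may write $F=\det H+H$ for an orthogonal plane $H$ occurring in $T$. By \S\ref{conv} and \S\ref{dim4}, $\Gamma$ is then conjugate into $\X_2$.

Otherwise $F=\epsilon+H$, where $H=D^-$ and $\epsilon=\det H$. The character $\epsilon$ occurs in $T$, and no constituent of $H$ does. On $\Gamma_1=\ker\epsilon$ we therefore have
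$$M=P_1+P_2,\qquad T=1+P_1P_2,\qquad H=\psi+\psi^{-1},$$
with $\det P_j=1$ and $\psi^2\neq1$. Moreover $\psi^{\pm1}$ does not occur in $P_1P_2$ (use Frobenius reciprocity if $\epsilon\neq1$). Lemma \ref{ident} (ii) reads
\begin{equation}\label{markov}
\ad P_1+\ad P_2+\psi^2+\psi^{-2}=P_1P_2\,(\psi+\psi^{-1}).
\end{equation}
The right side does not contain $1$, so the $P_j$ are irreducible. It contains $\psi^2$, so $\eta=\psi^3$ occurs in $P_1P_2$. Hence $P_2\simeq P_1\eta$, and $\eta^2=1$ by taking determinants. Thus $\theta=\psi^2$ has order $3$, which forces $p\neq3$, and \eqref{markov} becomes
$$2\ad P_1=(\theta+\theta^{-1})\ad P_1.$$
The character of $\ad P_1$ therefore vanishes outside $\ker\theta$; that is, the elements outside $\ker\theta$ have order $3$ in $\PGL(P_1)$. Among the dihedral groups, $\gA_4$, $\gS_4$ and $\gA_5$, only $\gA_4$ has as many as two thirds of its elements of order $3$. So $P_1(\Gamma_1)$ is the binary tetrahedral group, and $\theta$ comes from its quotient by ${\rm Q}_8$. The group $K=\ker\psi$ lies between $[\Gamma_1,\Gamma_1]$ and $\ker\theta$, so $P_1(K)={\rm Q}_8$.

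Apply Lemma \ref{tensor} to $K$. On a double cover we get $M=PQ$, where $P$ takes its values in the normalizer $\widetilde\gS_4$ of ${\rm Q}_8$. On $\Gamma_1$, lifted by means of $P_1$, we have $P=P_1$ and $Q=1+\eta$. Let $g$ satisfy $\epsilon(g)=-1$. It conjugates $\theta$ into $\theta^{-1}$, so $P(g)$ is odd. This shows $\epsilon=\sgn\circ P$.

We claim that $\tr Q(g)=0$. After multiplying $g$ by an element of $K$, we may assume that $P(g)$ has order $8$. In the notation of Lemma \ref{alt} we then have $z=-1$ and $x^2=\pm i$. So the first alternative holds, which proves the claim.

If $\eta\neq1$, the claim applies also to $Q(g)\,{\rm diag}(1,-1)$, so $Q(g)$ is antidiagonal in an eigenbasis for $\Gamma_1$. If $\eta=1$, we simply choose a basis in which $Q(g)$ is antidiagonal. As $\det Q(g)=\pm1$, rescaling one basis vector puts $Q(g)$ in ${\rm D}_8$. Thus, whether or not $\epsilon$ is trivial, $(P,Q)$ takes its values in the group defining $\X_4$. Finally $\psi=\theta^{-1}\eta=\theta^{-1}\det Q$ on $\Gamma_1$, so $H\simeq H_0\otimes\det Q$. Hence $\Gamma$ is conjugate into $\X_4$.
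\end{proof}

\subsection{The case of an irreducible special summand}
We prove a slightly more precise statement, to be used again in \S\ref{secnospecial}.

\begin{prop}\label{irreducible}
Assume $F$ is irreducible. Then either $(\beta)$ holds, or on a double cover we have $M=PQ$ and $F=\ad P$ for two semisimple planes of determinant $1$. In the latter case $(\alpha)$ holds.
\end{prop}

\begin{proof}
The last assertion is (G1). The group $G=F(\Gamma)\subset\PGL_2(k)$ belongs to the list \eqref{prim}; when $p=5$ we regard $\gA_5$ as $\PSL_2(5)$. Let $G_0$ be its unique minimal normal subgroup, namely ${\rm V}_4$, $\gA_5$ or $\PSL_2(q)$. Let $\wG=\Gamma\times_{\PGL_2(k)}\SL_2(k)$ and let $P$ be the second projection, so that $F=\ad P$ and $\ker P=K$.

\smallskip
\emph{Step 1: there is a normal subgroup $L$ of $\wG$ which centralizes $K$, and which $P$ maps isomorphically onto the inverse image of $G_0$ in $\SL_2(k)$.}

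As $\Gamma$ preserves the isomorphism class of $R$, it acts on $K$ through the normalizer of $K$ in $\SL(R)$. By (D1), the image in $G$ of the centralizer of $K$ is a normal subgroup of index at most $6$, so it contains $G_0$. Let $C$ be the inverse image of $G_0$ in the centralizer of $K$ in $\wG$. It is a central extension of $G_0$ by the group $Z={\rm Z}(K)\times\{\pm1\}$, whose order is prime to $p$. If $G_0$ is simple, the prime-to-$p$ part of its Schur multiplier has order $2$, and we take $L=[C,C]$.

Assume $G_0={\rm V}_4$. Then $C$ is nilpotent, and $G$ acts on its Sylow $2$-subgroup $C_2$ by conjugation. Let $u\in G$ have order $3$; by (D1) it acts trivially on $Z$. Set $L=[C_2,u]$. This group is normal in $C_2$, so it does not depend on $u$, and it is normal in $\wG$. By coprime action $L=[L,u]$, so $u$ has no nontrivial fixed point on $L/[L,L]$. Hence $L\cap Z\subset[L,L]$. The latter group has order at most $2$, so $|L|\leq8$. Since $P(L)={\rm Q}_8$, we are done.

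\smallskip
\emph{Step 2: the restriction of $M$ to $L$.} The involution of $L$ acts on $E$ through $K$, hence on $M$ by $\pm{\rm id}$. If $G_0={\rm V}_4$, it follows that either $M_{|L}=2P$, or $M_{|L}$ is the regular representation of ${\rm V}_4$ (Lemma \ref{ident} (i)).

Assume $G_0$ is simple. If $L=\SL_2(q)$ with $q=p^n$, let $P_0=P,P_1,\dots,P_{n-1}$ be the Frobenius twists of $P$. If $L=\widetilde\gA_5$ and $p\neq5$, set $P_0=P$ and $P_1=P'$; for $p=3$, this is again the Frobenius twist of $P$. In all cases the $P_j$ are representations of $\wG$. By Steinberg's tensor product theorem, or by the character table of $\widetilde\gA_5$, the representation $M_{|L}$ is one of
$$1+1+1+1,\qquad P_iP_j,\qquad P_i+P_j,\qquad\Sym^3P_i\ \ (p\neq3),$$
where $i=j$ is allowed. For $L=\SL_2(q)$, apply \eqref{rel} to an element of order $q+1$. It shows that $\pm2$ is congruent modulo $q+1$ to an element of
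$$\{0\},\qquad\{2p^i,2p^j\},\qquad\{p^i+p^j,|p^i-p^j|\},\qquad\{2p^i,4p^i\}$$
respectively. All these integers are less than $q-1$, except for $4p^0$ when $q=5$, in which case $i=0$ anyway. So one of them equals $2$, and $M_{|L}$ is one of
\begin{equation}\label{listM}
2P,\qquad PP_j,\qquad \Sym^3P\ \ (p\neq3),\qquad P+P_1,
\end{equation}
the last one only for $p=3$. For $L=\widetilde\gA_5$ and $p\neq5$, an element of order $5$ excludes the trivial representation, $P_1P_1$ and $2P_1$. Since $\Sym^3P_1\simeq\Sym^3P$ for $p\neq 3$, we obtain \eqref{listM} again.

\smallskip
\emph{Step 3: extension to $\wG$.} There are three cases.

\smallskip
\emph{Case 1: $M_{|L}=2P$.} By Lemma \ref{tensor} we have $M=PQ$, and we may assume $\mu=\det Q\neq1$. Then $Q$ is orthogonal and $M$ is not. If $\mu(g)=-1$, Lemma \ref{alt} with $z=x^2$ shows that $z$ has order $2$ or $4$. In particular $F(g)\neq1$, so $\mu$ is a character of $G$, and $G$ is $\gS_4$ or $\PGL_2(q)$. But $\PGL_2(q)-\PSL_2(q)$ contains an element with $z$ of order $q+1\geq6$. So $G=\gS_4$, $\mu=\sgn$, and $\Gamma$ is conjugate into $\X_3$.

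\smallskip
\emph{Case 2: $M_{|L}$ is the regular representation of ${\rm V}_4$.} Write $M=\lambda+M_3$, where $\lambda=M^L$ is a quadratic character. The group $K$ preserves the four eigenlines of $L$, so it is abelian and $u$ acts trivially on it. As $u$ permutes transitively the three lines in $M_3$, $K$ acts on $M_3$ by scalars. Since $M_{|K}=2R$, it acts on $M$ by $\pm{\rm id}$. So $M_3\lambda$ is a representation of $G$, of determinant $1$, containing the three nontrivial characters of ${\rm V}_4$. The only such representation of $\gA_4$ or $\gS_4$ is $F$. Hence $M=\lambda(1+F)=P\cdot P\lambda$.

\smallskip
\emph{Case 3: $G_0$ is simple and $M_{|L}\neq2P$.} Then $M_{|L}$ is multiplicity free, and each of its constituents is the restriction of a selfdual representation $Y$ of $\wG$, given by the same formula. So $M$ is the sum of the $Y\lambda_Y$, for characters $\lambda_Y$ of $\wG/L$, which are quadratic because $M$ is selfdual.

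If $M_{|L}=PP_j$ with $j\neq0$, then $M=P\cdot P_j\lambda$. If $M_{|L}=PP$, then $M=\lambda+F\lambda'$, and $\det M=1$ gives $M=P\cdot P\lambda$.

In the two remaining cases $M$ is not orthogonal. After replacing $P$ by some $P\lambda$, which does not change $\ad P$, we have $M=\Sym^3P$ or $M=P+P_1\mu$ with $\mu$ quadratic. The first gives $\X_1$. In the second, we claim that $\mu=1$. An element with $\mu(g)=-1$ and $F(g)=1$ would have spectrum $(1,-1,1)$, so $\mu$ is a character of $G$. If it is nontrivial, then $p=3$ and $G=\PGL_2(q)$ with $q\geq9$. Some element then has spectrum $(x,-x^3,x^2)$ with $x$ of order $2(q+1)\geq20$, whereas \eqref{rel} forces $x^8=1$ or $x^{12}=1$. So $\mu=1$, and $\Gamma$ is conjugate into $\X_1$ if $p=3$, and into $\X_5$ otherwise.
\end{proof}

\section{The case of no special summand}\label{secnospecial}

In this section we assume that $E$ has no special summand and that $(\gamma)$ fails. We shall prove $(\alpha)$, which will complete the proof of Theorem \ref{main}.

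\subsection{Summands of small dimension}
We first show that $E$ is almost irreducible.

\begin{lemma}\label{nosymp}
$E$ contains no irreducible plane of determinant $1$.
\end{lemma}

\begin{proof}
Suppose $E=P+X$ for such a plane $P$. Set $G=P(\Gamma)$, $K=\ker P$ and $K'=P^{-1}(\{\pm1\})$. Since $-1\in G$, we have $P_{|K'}=2\eta$ for a character $\eta$ of order $2$. If $\dim X_{\rm s}=2$, then $X_{\rm o}$ is special. So either $X=1+M$ with $M=X_{\rm s}$, or $X$ is orthogonal. Note that whenever $X$ contains $1$, Proposition \ref{large} applied to $F=1+P$ shows that $|K|$ is prime to $p$.

\smallskip
\emph{Case 1: $X=1+M$ with $M=X_{\rm s}$.} By Lemma \ref{ident} (ii), $M$ is irreducible. Lemma \ref{Dminus}, applied to the group $K'$ and its special summand $1+2\eta$, shows that $\eta$ occurs in $T_{|K'}$. The $\eta$-isotypic subspace of $T$ is nondegenerate, and it is a representation of $G$ in which $-1$ acts by $-{\rm id}$. By (D2), it has dimension $2$ or $4$ and determinant $1$. So $T$ contains a nondegenerate plane of determinant $1$, or a nonisotropic fixed vector. In both cases $M$ is reducible by \S\ref{dim4}, a contradiction.

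\smallskip
\emph{Case 2: $X$ is orthogonal and $K=1$.} By Lemma \ref{ident} (i), the element $-1$ of $G=\Gamma$ acts by $-{\rm id}$ on a plane of $X$, and trivially on the orthogonal complement. That plane has determinant $1$ by (D2), so its complement is special, a contradiction.

\smallskip
In the remaining cases $X$ is orthogonal and $K\neq1$. By Lemma \ref{kernel}, $X^K$ is a character $\epsilon$. So $X=\epsilon+M$, with $M$ orthogonal of determinant $\epsilon$.

\smallskip
\emph{Case 3: $\epsilon=1$.} If $p$ divides $|G|$, then $G$ contains ${\rm Q}_8$. As $|K|$ is prime to $p$, there is in all cases a subgroup of $\Gamma$ of order prime to $p$ on which $P$ is irreducible; we work with this subgroup. By \eqref{rel}, each element has the same eigenvalues on $1+P$ as on $A$ or on $B$, where $\Lambda^2M=A+B$. As $P$ occurs neither in $A$ nor in $B$, we get
$$0=\langle1+P-A,\,1+P-B\rangle=1+\langle1-A,\,1-B\rangle.$$
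The multiplicities $a,b$ of $1$ in $A,B$ lie in $\{0,1,3\}$. So $\langle1-A,1-B\rangle\geq(1-a)(1-b)\geq0$, unless $\{a,b\}=\{0,3\}$, in which case this scalar product is $-2$. This is a contradiction.

\smallskip
\emph{Case 4: $\epsilon\neq1$.} By Lemma \ref{improper}, $K=\{1,t\}$ with $M(t)=-{\rm id}$. Let $\epsilon(g)=-1$, and let $x^{\pm1}$ and $1,-1,y^{\pm1}$ be the eigenvalues of $g$ on $P$ and $M$. The spectra of $g$ and $gt$ are $(-1,x,y)$ and $(-1,x,-y)$, so \eqref{rel} gives $x^2=y^2=-1$. Hence $K'=\{1,t,g^2,tg^2\}$, and $K'$ decomposes $M$ as an orthogonal sum of two eigenplanes $M_1,M_2$. Each such $g$ commutes with $K'$, and these elements generate $\Gamma$, so the $M_j$ are $\Gamma$-stable.

Suppose $\epsilon(h)=1$ and $\det M_1(h)=-1$. Replacing $h$ by an odd power, we may assume it semisimple. It acts by a reflection on both $M_j$, so \eqref{rel} gives $P(h)=-1$. Thus $h\in K'$, which is absurd since $K'$ acts by scalars on $M_1$. Hence $\det M_1\in\{1,\epsilon\}$, and one of $\epsilon+M_1$ and $\epsilon+M_2$ is special, a contradiction.
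\end{proof}

\begin{lemma}\label{shape}
$E$ has no selfdual summand of dimension $2$ or $3$. Consequently, either $E$ is irreducible and orthogonal, or $E=\epsilon+U$ where $U$ has dimension $6$, has no selfdual subrepresentation other than $0$ and $U$, and is orthogonal or symplectic.
\end{lemma}

\begin{proof}
We have $\dim E_{\rm s}\neq4$, since $E_{\rm o}$ is not special. By Lemma \ref{nosymp}, either $E_{\rm s}$ is irreducible of dimension $6$, and we are done, or $E$ is orthogonal. Assume the latter. Then $p$ divides $|\Gamma|$, since $(\gamma)$ fails.

A selfdual plane $Y$ in $E$ is orthogonal by Lemma \ref{nosymp}, so $p$ divides the order of $K=\ker Y$. Then $E^K$ is orthogonal of dimension $3$ by Lemma \ref{kernel}, and has determinant $1$ by Lemma \ref{improper}. This is excluded.

A selfdual summand $E_3$ of dimension $3$ is therefore irreducible. It is orthogonal, so $\delta=\det E_3$ is nontrivial. Write $E=E_3+M$ and $F=E_3\delta$. The restriction of $F$ to $\Gamma_0=\ker\delta$ is irreducible, so Proposition \ref{irreducible} gives $M=PQ$ and $F=\ad P$ on a double cover of $\Gamma_0$. The summands $\ad P$ and $\ad Q$ of $\Lambda^2M$ are conjugate under $\Gamma$, and $F$ is a representation of $\Gamma$, so $\ad Q\simeq\ad P$. Hence $Q\simeq P\eta$ with $\eta$ quadratic, and $M_{|\Gamma_0}=\eta+F\eta$.

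It follows that $M$ has a selfdual summand $E_3'$ of dimension $3$ which extends $F\eta$. Its determinant $\delta'$ is nontrivial. The representations $E_3'\delta'$ and $F$ agree on $\Gamma_0$ and have determinant $1$, so they are isomorphic. Thus
$$E=F\delta+F\delta'+\delta\delta'.$$
The elements with $\delta=\delta'=-1$ form a coset of $N=\ker\delta\cap\ker\delta'$. If such an element has eigenvalues $1,z^{\pm1}$ on $F$, its spectrum is $(-1,-z,-z)$, so $z^2=-1$. Hence $\tr F=1$ on this coset. But $F_{|N}$ is irreducible, since $[\Gamma:N]$ divides $4$. This contradicts Lemma \ref{const}.

Taking complements, $E$ has no selfdual summand of dimension $4$ or $5$ either, which gives the last assertion.
\end{proof}

\subsection{The case of an abelian normal subgroup}
When $E=\epsilon+U$, we fix an invariant nondegenerate bilinear form $b$ on $U$, with $b(v,w)=s\,b(w,v)$ and $s=\pm1$.

\begin{lemma}\label{sl3}
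Assume $E=\epsilon+U$, and $U=I\oplus I'$ for two totally isotropic subspaces permuted by $\Gamma$. Assume that some subgroup $N$ stabilizes $I$, acts on it with determinant $1$, and has no trivial composition factor in $I+\Sym^2I$. Then $(\alpha)$ holds.
\end{lemma}

\begin{proof}
On the stabilizer $\Gamma_0$ of $I$ we have $E=1+I+I^\ast$. The character $\det I$ of $\Gamma_0$ is trivial on $N$, so it does not occur in $I+\Sym^2I$. By Lemma \ref{ident} (iii), it is trivial. If $\Gamma=\Gamma_0$, we conclude by (G2).

Otherwise, take $g\in\Gamma-\Gamma_0$. The form $f(v,w)=b(v,gw)$ on $I$ is nondegenerate and satisfies $f(w,v)=s\,f(g^2v,w)$. Taking determinants gives $s^3=\det I(g^2)=1$. So $E$ is orthogonal, and (G2) applies again.
\end{proof}

\begin{lemma}\label{torus}
Assume $E=\epsilon+U$, and let $N$ be an abelian normal subgroup of $\Gamma$ such that no character of $N$ occurring in $U$ is quadratic. Then $(\alpha)$ holds.
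\end{lemma}

\begin{proof}
Write $U_{|N}=\sum_{j=1}^3(\chi_j+\chi_j^{-1})$. By Lemma \ref{ident} (ii), the product of these three planes contains $1$, so we may assume $\chi_1\chi_2\chi_3=1$. As no $\chi_j$ is quadratic, all products $\chi_i\chi_j$ are nontrivial, and the only other choice of signs with product $1$ is $(\chi_1^{-1},\chi_2^{-1},\chi_3^{-1})$. Let $I$ be the sum of the eigenspaces for the $\chi_j$, and $I'$ the sum of those for the $\chi_j^{-1}$. These subspaces are totally isotropic and permuted by $\Gamma$, so Lemma \ref{sl3} applies.
\end{proof}

\begin{prop}
If $\Gamma$ has a nontrivial abelian normal subgroup, then $(\alpha)$ holds.
\end{prop}

\begin{proof}
Let $N$ be a minimal such subgroup. If $|N|$ is odd, the nontrivial characters of $N$ in $E$ come in pairs, so $E^N\neq0$. By Lemma \ref{shape} we have $E=\epsilon+U$ and $U^N=0$, and Lemma \ref{torus} applies. Otherwise $N\simeq(\Z/2\Z)^r$ with $r\leq3$. Moreover $r\neq1$: by Lemmas \ref{ident} (i) and \ref{shape}, $\Gamma$ has no central involution.

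\smallskip
\emph{Case $r=2$.} By Lemma \ref{ident} (i), $E=\epsilon+U$ and $U=Y_1\oplus Y_2\oplus Y_3$, where the $Y_j$ are the eigenplanes for the nontrivial characters of $N$. By minimality of $N$, $\Gamma$ permutes them transitively. They are selfdual representations of the centralizer $C$ of $N$. By Lemma \ref{ident} (ii) they are not all irreducible of determinant $1$, so they are all orthogonal.

Suppose $g\in C$ acts by a reflection on exactly two of the $Y_j$. By \eqref{rel}, it acts by $-{\rm id}$ on the third. The same then holds for every element of $gN$, which is absurd. Nor can $g$ act by a reflection on exactly one $Y_j$, since its product with a suitable conjugate would do so on exactly two. Hence the subgroup $C_0$ acting by rotations on all the $Y_j$ has index at most $2$ in $C$. It is abelian and normal in $\Gamma$.

By Lemma \ref{torus} and transitivity, we may assume that all characters of $C_0$ in $U$ are quadratic. As $C_0$ acts trivially on $\epsilon=\det U$, Lemma \ref{ident} (i) gives $C_0=N$. Now $\Gamma/C$ is $\gA_3$ or $\gS_3$. If $|C|=8$, then $C$ is abelian, and the fixed points of $\gA_3$ in $C$ form a normal subgroup of $\Gamma$ of order $2$, which is impossible. If $C=N$, then $\Gamma$ is $\gA_4$ or $\gS_4$, and the constituents of $U$ are selfdual of dimension $3$, which is impossible as well.

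\smallskip
\emph{Case $r=3$.} The image of $\Gamma$ in ${\rm Aut}(N)=\GL_3(\F_2)$ is irreducible, so it has an element of order $7$. Since $E_{|N}$ is the sum of the seven nontrivial characters, $E$ is irreducible and orthogonal. The group $N$ is conjugate to the group of sign changes of a standard basis of the octonions. So it has a lift to $\Spin(E)$ on which $W=1+E$ is the regular representation. Thus the inverse image of $N$ has eight eigenlines in $W$. They are nonisotropic and permuted by $\Gamma$, and $(W\otimes W)^N$ is the corresponding permutation representation.

By \cite[Lemma 3.2]{Ch}, the eigenvalues of any element of $\widetilde\Gamma$ on $W$ and on $1+E$ agree up to a common sign. So $W\otimes W=(1+E)^2$ in ${\rm R}(\Gamma)$. For a Sylow $2$-subgroup $S$ of $\Gamma$, we deduce $\dim(W\otimes W)^S\geq2$. Thus $S$ is not transitive on the eight lines, and neither is $\Gamma$, because $8$ is a power of $2$. As some element acts on them as a $7$-cycle, $\Gamma$ fixes one line. We conclude by (G3).
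\end{proof}

\subsection{The almost simple case}
The following facts are quoted from the literature.

\begin{prop}\label{tables}
Let $L$ be a nonabelian finite simple group with no subgroup $(\Z/2\Z)^4$, and $X$ a selfdual irreducible representation of $L$ over $\overline\F_p$, with $p$ odd. Below, $q$ denotes a power of $p$.
\begin{itemize}
\item[(i)] If $\dim X=6$, then $L$ is $\gA_7$, $\PSL_2(7)$, or $\PSU_3(3)$ with $p\neq3$, and $X$ is the reduction of the complex irreducible representation of dimension $6$.
\item[(ii)] If $\dim X=7$, then $L$ is one of $\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(13)$, $\PSU_3(3)$, $\G(q)$; or $\PSL_2(q)$ with $p\geq7$; or ${\rm J}_1$ with $p=11$; or one of $\PSL_3(q)$, $\PSU_3(q)$, ${}^2\G(q)$ with $p=3$. For given $L$ and $p$, these $X$ form one orbit under ${\rm Aut}(L)$, except that for $p\neq3$ the group $\PSL_2(8)$ has one more, in which the elements of order $9$ have all primitive ninth roots of unity as eigenvalues.
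\item[(iii)] Each group in {\rm(ii)} has an embedding in $\G(\overline\F_p)$ which is irreducible in dimension $7$.
\end{itemize}
\end{prop}

Assertions (i) and (ii) are read from the tables of Hiss and Malle \cite{HM} in nondefining characteristic and of L\"ubeck \cite{Lu} in defining characteristic, together with the character tables in \cite{Atlas}. The hypothesis on $2$-subgroups discards $\gA_8$, $\gA_9$, $\PSU_4(2)$, $\Sp_6(2)$, $\PSL_4(q)$, $\PSU_4(q)$ and $\Omega_7(q)$. For (iii), see \cite{CW} and \cite{Kl}; the embeddings of the first four groups are reductions of embeddings in $\G(\mathbb{C})$.

\begin{prop}
If $\Gamma$ has no nontrivial abelian normal subgroup, then $(\alpha)$ holds.
\end{prop}

\begin{proof}
Every nonabelian finite simple group contains $(\Z/2\Z)^2$. By Lemma \ref{ident} (i), the socle of $\Gamma$ is therefore a single simple group $L$, whose centralizer in $\Gamma$ is trivial. The nontrivial irreducible representations of $L$ have dimension at least $3$, since the only involution of $\SL_2(k)$ is central.

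Assume first that $E$ is irreducible. As $7$ is prime, $E_{|L}$ is irreducible too. The spectrum $(\zeta,\zeta^2,\zeta^4)$, with $\zeta$ of order $9$, violates \eqref{rel}. So Proposition \ref{tables} (ii) and (iii) show that $L$ is conjugate into $\G$. Its unique lift to $\Spin(E)$ is normal in $\widetilde\Gamma$. The fixed vectors of this lift in $W=1+E$ form a nonisotropic line, and we conclude by (G3).

Assume now $E=\epsilon+U$. Then $\epsilon_{|L}=1$, and $U^L=0$ by Lemma \ref{shape}. We claim that $U_{|L}$ is reducible. Otherwise Proposition \ref{tables} (i) applies. For $\gA_7$ and $\PSL_2(7)$, an involution has spectrum $(1,1,-1)$. For $\PSU_3(3)$, an element of order $12$ has spectrum $(\xi,\xi^5,\xi^2)$ with $\xi$ of order $12$ \cite{Atlas}. Both violate \eqref{rel}. Hence $U_{|L}=I+I'$, with $I$ and $I'$ irreducible of dimension $3$.

Suppose $I$ is selfdual. Then so is $I'$, both are special, and \eqref{rel} shows that they have the same eigenvalues, so $I\simeq I'$. Each element of $\Gamma$ thus acts on $L$ as conjugation by a unique element of $\SO(I)$. This defines an injective morphism $F:\Gamma\to\SO(I)$ extending $I$. By \eqref{prim} we have $[\Gamma:L]\leq2$. So $U=F\otimes{\rm Hom}_L(F,U)$ is a sum of two quadratic twists of $F$, contrary to Lemma \ref{shape}.

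So $I$ is not selfdual, $I'\simeq I^\ast$, and these two subspaces are totally isotropic and permuted by $\Gamma$. If $\Sym^2I$ had a trivial composition factor for $L$, it would have at most one nontrivial one, for dimension reasons. It would then have a trivial subrepresentation or quotient, and $I$ would be selfdual. We conclude by Lemma \ref{sl3} with $N=L$.
\end{proof}

Theorem \ref{main} is now proved.

\section{Proof of Theorems \ref{thmA} \& \ref{thmB}}

Let $k$ again be any algebraically closed field with $p\neq2$. Let $\mathcal{L}$ be the list of Theorem \ref{thmA}, and $\mathcal{L}'$ the list consisting of $\G$, $\OO_2^\pm(k)$ and, if $p\neq3$, $\GL_2(\F_3)$.

\begin{prop}\label{special}
Let $\Gamma\subset\GL_7(k)$ be of type $\G$ and act semisimply. Then $\Gamma$ is conjugate into a member of $\mathcal{L}$. If $E$ is orthogonal, it is conjugate into a member of $\mathcal{L}'$.
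\end{prop}

\begin{proof}
Assume first that $k=\overline\F_p$ and that $\Gamma$ is finite. By Theorem \ref{main}, only case $(\gamma)$ needs attention. There (S) holds by Maschke's theorem, and \cite[Thm.~4.18]{Ch} gives the conclusion of Theorem \ref{thmB}. The group in case (c) is conjugate into $\OO_2^\pm(k)$ by \cite[Lemma 4.8]{Ch}. So $\Gamma$ is conjugate into a member of $\mathcal{L}'$, hence into a member of $\mathcal{L}$ by Proposition \ref{examples}.

Now let $\Gamma$ be any counterexample to one of the two assertions; we produce a finite one. For each group $X$ of the relevant list, the closed sets $\{h\in\GL_7(k):h\gamma h^{-1}\in X\}$, for $\gamma\in\Gamma$, have empty intersection. So finitely many elements $\gamma_1,\dots,\gamma_n$ already give an empty intersection, for each $X$. We may assume that they span the same subalgebra of ${\rm End}(E)$ as $\Gamma$. Choose a basis adapted to a decomposition of $E$ into irreducible representations, so that the $\gamma_j$ span the full matrix algebra of each block. Choose generators $f_{X,m}$ of the ideal of each $X$. By the Nullstellensatz, there are identities
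\begin{equation}\label{null}
1=\sum_{j,m}a_{X,j,m}(h)\,f_{X,m}(h\gamma_jh^{-1})\quad\text{in }k[\GL_7].
\end{equation}

All these data are defined over a subring $\mathcal{O}\subset k$ which is finitely generated over $\overline\F_p$ if $p>0$, and over $\Z[1/30]$ if $p=0$. Enlarging $\mathcal{O}$, we may assume that the $\gamma_j$ lie in $\GL_7(\mathcal{O})$ and span the matrix algebra of each block over $\mathcal{O}$, and that the invariant quadratic form, if there is one, is nondegenerate over $\mathcal{O}$. We may also assume that the representation defining each $X$ comes from the evident smooth group scheme over $\mathcal{O}$. By flatness, the $f_{X,m}$ vanish on that group scheme.

Reduce modulo a maximal ideal of $\mathcal{O}$. The $\gamma_j$ generate a finite subgroup of $\GL_7(\overline\F_\ell)$, where $\ell=p$ if $p>0$, and $\ell>5$ if $p=0$. This subgroup acts semisimply, and is orthogonal if $\Gamma$ is. It is of type $\G$, since the eigenvalues of elements of $\GL_7(\mathcal{O})$ are integral over $\mathcal{O}$. By \eqref{null}, it is not conjugate into any group of the corresponding list over $\overline\F_\ell$. This contradicts the first paragraph.
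\end{proof}

Theorem \ref{thmA} follows from Propositions \ref{examples} and \ref{special}. For Theorem \ref{thmB}, recall that two subgroups of $\SO_7(k)$ which act semisimply and are conjugate in $\GL_7(k)$ are conjugate in $\SO_7(k)$ \cite[Cor.~1.11]{Ch}. If (a) fails, Proposition \ref{special} thus puts $\Gamma$ inside $\OO_2^\pm(k)$, or inside $\GL_2(\F_3)$ with $p\neq3$. All subgroups of these two groups satisfy (S), by \cite[Remark 4.17]{Ch} and Maschke's theorem. For them, \cite[Thm.~4.18]{Ch} gives the conclusion, including the fact that the four cases are mutually exclusive. \qed

\begin{proof}[Proof of Corollary \ref{corD}]
The conjugates of ${\rm Aut}(C)$ lift to $\Spin(E_0)$. So the inverse image $\widetilde\Gamma$ of $\Gamma$ in $\Spin(E_0\otimes k)$ lies in $\Spin(E_0)$, and it acts on the spin representation $C$ over $k_0$. In case (a) of Theorem \ref{thmB}, $\widetilde\Gamma$ stabilizes a nonisotropic line of $C\otimes k$, on which it acts by a character with values $\pm1$. The eigenspace of this character is defined over $k_0$, and the norm form is nonzero on it. So $\widetilde\Gamma$ stabilizes a nonisotropic line of $C$. By \cite[Prop.~2.7]{Ch}, the stabilizer of such a line in ${\rm GSpin}(E_0)$ is conjugate to $k_0^\times\times{\rm Aut}(C)$.
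\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secchar2}

Assume $p=2$. By Fong's lemma \cite{Fo}, every nontrivial selfdual irreducible representation is symplectic. So we may write
$$E=1+U,\qquad U=(I\oplus I^\ast)\perp U_0,$$
where $U$ is symplectic, $I$ and $I^\ast$ are totally isotropic, and $U_0$ is an orthogonal sum of pairwise nonisomorphic, nontrivial, selfdual irreducible representations. The natural maps $\Spin_7(k)\to\SO_7(k)\to\Sp(U)$ are bijective, so $\Gamma$ acts on the spin representation $W$. By \cite[Lemma 3.2]{Ch}, we have $W=2+U$ in ${\rm R}(\Gamma)$.

We claim that $W^\Gamma\neq0$. By \cite[Prop.~1.6 \& 1.7]{Ch}, we have $W\simeq\alpha\otimes\Lambda I\otimes W_0$, where $\alpha$ is the character with $\alpha^2\det I=1$, and $W_0$ is the spin representation of $\Sp(U_0)$. We argue according to $\dim I$.

\smallskip
If $\dim I=3$, then $W$ is a sum of twists of $1$, $I$ and $I^\ast$ by characters. So it is semisimple, and the claim is clear.

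\smallskip
If $\dim I=2$, then $W_0$ is an irreducible plane. So the two trivial composition factors of $W$ lie in the summand $\alpha I\otimes W_0$, which is selfdual of dimension $4$. This summand has at most one composition factor of dimension $>1$. It thus has a character as a subrepresentation or as a quotient, and by duality it contains some character $\chi$. Then $\alpha I\simeq W_0\chi$. Taking determinants gives $\chi^2=1$, so $\chi=1$.

\smallskip
If $\dim I=1$, note that the image of $\Gamma$ lies in no proper parabolic subgroup of $\Sp(U_0)$. The same then holds in the isogenous group $\Spin_5(k)=\Sp(W_0)$. So all subrepresentations of $W_0$ are nondegenerate, hence of even dimension. Then $W$ has no composition factor of dimension $1$, and this case does not occur.

\smallskip
If $I=0$, the nontrivial composition factors of $W$ are selfdual and have multiplicity $1$. A nontrivial irreducible subrepresentation $Y$ of $W$ is then nondegenerate, since otherwise it would occur both in $Y^\perp$ and in $W/Y^\perp$. Splitting off such subrepresentations one after the other, we reach a trivial one. This proves the claim.

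\smallskip
Let $w\in W^\Gamma$ be nonzero. If the invariant quadratic form of $W$ does not vanish at $w$, the stabilizer of $w$ is conjugate to $\G$ \cite[Prop.~2.7]{Ch}, and we are done. Otherwise $w$ is a pure spinor, that is, a highest weight vector. Its stabilizer preserves a Lagrangian subspace $J\subset U$ and acts on it with determinant $1$. Since $U$ is semisimple, we get $U\simeq J+J^\ast$. So $U$ is isomorphic to the pullback of $V_6$ along $\Gamma\to\SL_3(k)\subset\G$. \qed

\end{document}
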